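\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\Db}{\overline{D}}
\newcommand{\pd}{\partial}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\title{Supertransvectants at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gargoubi and Ovsienko identified the supertransvectants on $S^{1|1}$ with
the iterated Poisson and ghost Poisson brackets on $\bbR^{2|1}$, by means of
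the classification of $\osp(1|2)$-invariant bilinear operators.
We give a direct proof: one odd symmetry reduces the statement to a single
point, where it is the binomial formula.
The argument covers both parities and all weights, and gives the exact
factor of proportionality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Transvectants and the symplectic plane}

Let $f(x)$ and $g(x)$ be densities of weights $\lambda$ and $\mu$ on the
projective line. Their $k$-th transvectant \cite{Gor}, or Rankin--Cohen
bracket, is
\[
\sum_{a+b=k}(-1)^b\binom{2\lambda+k-1}{b}\binom{2\mu+k-1}{a}f^{(a)}g^{(b)}.
\]
The weights disappear from this formula when $f$ and $g$ are replaced by the
homogeneous functions $p^{-2\lambda}f(q/p)$ and $p^{-2\mu}g(q/p)$: what
remains is the $k$-th power of the Poisson bivector of the plane, divided
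by $k!$. For binary forms this is Cayley's $\Omega$-process; for general
weights see \cite{Ov,OS}. Our subject is the super version of this fact,
due to Gargoubi and Ovsienko \cite{GO}.

\subsection{The supertransvectants}

We work in an affine chart $(x,\xi)$ of $S^{1|1}$. Nothing is lost, since
the chart is dense and all the operators are differential.
A function has the form $f=f_0(x)+\xi f_1(x)$ with smooth complex-valued
components, and its \emph{value at the origin} is $f(0):=f_0(0)$.
Parity is denoted by $\sigma$, and $[\,,\,]$ is the supercommutator.
The odd vector fields
\[
D=\pd_\xi+\xi\pd_x,\qquad \Db=\pd_\xi-\xi\pd_x
\]
satisfy $D^2=\pd_x=-\Db^2$ and $[D,\Db]=0$.
For $\lambda\in\bbC$, the module $\cF_\lambda$ of $\lambda$-densities is the
space of functions on which the two odd generators of $\osp(1|2)$ act by
$D$ and $xD+2\lambda\xi$.

For $k=0,\frac12,1,\frac32,\ldots$, the \emph{supertransvectant}
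$J_k^{\lambda,\mu}:\cF_\lambda\otimes\cF_\mu\to\cF_{\lambda+\mu+k}$
of Gieres and Theisen \cite{GT} is, in the form used in \cite{GO},
\begin{equation}\label{J}
J_k^{\lambda,\mu}(f,g)=
\sum_{i+j=2k}(-1)^{j(i+\sigma(f))}\,C_{i,j}\,\Db^if\;\Db^jg,
\end{equation}
where
\begin{equation}\label{C}
C_{i,j}=(-1)^{\fl{\frac{j+1}2}}\,
\frac{\dbinom{\fl{k}}{\fl{\frac{2j+1+(-1)^{2k}}4}}
\dbinom{2\lambda+\fl{k-\frac12}}{\fl{\frac{2j+1-(-1)^{2k}}4}}}
{\dbinom{2\mu+\fl{\frac{j-1}2}}{\fl{\frac{j+1}2}}}.
\end{equation}

\subsection{The iterated brackets}

Let $(p,q,\tau)$ be the coordinates on $\bbR^{2|1}$, with $\tau$ odd, and let
$\cE=p\pd_p+q\pd_q+\tau\pd_\tau$ be the Euler field.
A density $f\in\cF_\lambda$ lifts to the function
\[
F_f=p^{-2\lambda}f(q/p,\tau/p),\qquad p>0,
\]
and this identifies $\cF_\lambda$ with the solutions of $\cE F=-2\lambda F$.
Writing partial derivatives as subscripts, put
\[
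\cB(F\otimes G)=F_p\otimes G_q-F_q\otimes G_p+F_\tau\otimes G_\tau,
\qquad \Tr(F\otimes G)=FG.
\]
The Poisson bracket is $\{\,,\,\}=\Tr\circ\cB$. The
\emph{ghost Poisson bracket} of \cite{GO} is the odd operation
\begin{equation}\label{Ghost}
\{F,G\}_{\rm gPb}=F_\tau\,\cE G-(-1)^{\sigma(F)}(\cE F)\,G_\tau
+\tau\,(F_pG_q-F_qG_p).
\end{equation}
The \emph{iterated brackets} are, for $n=0,1,2,\ldots$,
\[
\cB_n=\Tr\circ\cB^n,\qquad
\cB_{n+\frac12}=\{\,,\,\}_{\rm gPb}\circ\cB^n.
\]
Finally, the conformal superalgebra $\cK(1)$ consists of the functions $H$,
defined for $(p,q)\ne(0,0)$, such that $\cE H=2H$. It acts by the Hamiltonian
vector fields $X_H=\{H,\cdot\,\}$. The elements $\tau p$ and $\tau q$
generate its subalgebra $\osp(1|2)$.

\subsection{The main results}

We prove the two theorems of \cite{GO}. The second is the principal one.

\begin{theorem}\label{T1}
The ghost Poisson bracket is $\cK(1)$-invariant.
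\end{theorem}

\begin{theorem}\label{T2}
For every $k=0,\frac12,1,\ldots$, the supertransvectant $J_k$ and the
iterated bracket $\cB_k$ agree up to normalization. Precisely, let
\[
\gamma_k(\mu)=\prod_{s=0}^{\ce{k}-1}(-2\mu-s).
\]
Then $\widetilde J_k^{\lambda,\mu}:=\gamma_k(\mu)J_k^{\lambda,\mu}$ is
polynomial in $(\lambda,\mu)$, and
\begin{equation}\label{Main}
\cB_k(F_f,F_g)=F_{\widetilde J_k^{\lambda,\mu}(f,g)}
\end{equation}
for all $\lambda,\mu\in\bbC$ and all $f\in\cF_\lambda$, $g\in\cF_\mu$.
\end{theorem}

\begin{rmk}
The factor $\gamma_k(\mu)$ only clears the denominators of (\ref{C}); it is
non-zero whenever (\ref{C}) is defined.
The factors printed in the arXiv version of \cite{GO} do not depend on the
weights, and so presuppose a rescaling of $J_k$. With the coefficients
(\ref{C}) taken literally, the dependence is unavoidable:
$J_1^{\lambda,\mu}(x,1)=-1$, whereas
$\{F_x,F_1\}=2\mu\,p^{-2(\lambda+\mu+1)}$.
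\end{rmk}

\subsection{Comments}

The proof of Theorem \ref{T2} in \cite{GO}, the only earlier one known to us,
is indirect. One checks that $\cB_k$ is $\osp(1|2)$-invariant, translates the
invariance of a general bidifferential operator into four families of
recurrence relations, and shows that (\ref{C}) is generically their only
solution. One then finds the factor on test functions and passes from generic
weights to all weights. Of these steps we need only the first, and only for
the field $D$. We do not even assume that (\ref{J}) is $\osp(1|2)$-invariant;
this comes out as a corollary.

The principle that an invariant operator is determined at one point is
standard. It underlies Rudakov's method of singular vectors \cite{Rud},
applied to supertransvectants in \cite{BL}, and our Lemma \ref{Point} is an
elementary form of Shchepochkina's description of operators that commute with
supertranslations \cite{Shch}. We apply the principle to the brackets $\cB_k$
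themselves, so that there is no equation to solve.
Lemma \ref{Fact}, restricted to homogeneous functions, is the identification
of the ghost bracket with $J_{1/2}$ found in \cite{GO}.
Formulas for the supertransvectants without denominators are recorded in
\cite{BLLS}, and the invariant operators are counted for all weights in
\cite{Mta}. No result of these papers is assumed below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariance of the brackets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section consists of two commutators. The first gives Theorem \ref{T1},
and the second deals with all the iterated brackets at once.

\subsection{Conventions}

Tensor products of operators obey the sign rule
$(U\otimes V)(F\otimes G)=(-1)^{\sigma(V)\sigma(F)}UF\otimes VG$.
For a vector field $X$, put $\widehat X=X\otimes1+1\otimes X$. Then
\begin{equation}\label{Leib}
[\widehat X,U\otimes V]=[X,U]\otimes V+(-1)^{\sigma(X)\sigma(U)}U\otimes[X,V].
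\end{equation}
A bilinear operation $A$ is \emph{$X$-invariant} if
$X\circ A=(-1)^{\sigma(X)\sigma(A)}A\circ\widehat X$.
The fields with this property form a Lie superalgebra.
By the Leibniz rule, $\Tr$ is invariant under every vector field.

For $p\neq0$, the functions $p$, $x=q/p$, $\xi=\tau/p$ are also coordinates.
In them $\pd_x=p\pd_q$ and $\pd_\xi=p\pd_\tau$, so that
\[
D=p\pd_\tau+\tau\pd_q=X_{\tau p},\qquad \Db=p\pd_\tau-\tau\pd_q,
\]
and $DF_f=F_{Df}$. The field $\cE$ annihilates $x,\xi$ and commutes with
$D,\Db$. The symbol $\pd_p$ will always mean the derivative at fixed $q,\tau$.

\subsection{The ghost bracket}

\begin{lemma}\label{Fact}
Let $Y=p^{-1}\Db$. Then
$\{\,,\,\}_{\rm gPb}=\Tr\circ(Y\otimes\cE-\cE\otimes Y)$.
\end{lemma}

\begin{proof}
We have $Y=\pd_\tau-\frac\tau p\pd_q$. The summand $\pd_\tau$ gives the first
two terms of (\ref{Ghost}). Since $\tau^2=0$, the other one gives
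$\frac\tau p\bigl((\cE F)G_q-F_q\,\cE G\bigr)=\tau(F_pG_q-F_qG_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity, we may work on each of the half-planes $\pm p>0$.
There the odd Hamiltonians of degree $2$ are $\tau p\,u(x)$, and the even ones
are $p^2u(x)=\{\tau p,\tau p\,u(x)\}$. It is therefore enough to consider
\begin{equation}\label{X}
X=X_{\tau pu}=\tau(u-xu')\pd_q-\tau u'\pd_p+pu\,\pd_\tau=uD-u'\xi\,\cE.
\end{equation}
This field commutes with $\cE$. As $\xi D=\xi\Db$, we get
\[
[X,Y]=X(p^{-1})\,\Db+p^{-1}[\Db,X]
=p^{-1}\bigl(u'\xi\Db-u'\xi D-u'\cE\bigr)=v\,\cE,
\]
where $v=-u'/p$. By (\ref{Leib}), the commutator of $\widehat X$ with
$Y\otimes\cE-\cE\otimes Y$ is $v\cE\otimes\cE-\cE\otimes v\cE$, and $\Tr$
annihilates it.
\end{proof}

\subsection{The higher brackets}

\begin{proposition}\label{Inv}
Every $\cB_k$ is $D$-invariant, and in fact $\osp(1|2)$-invariant.
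\end{proposition}

\begin{proof}
With the sign rule,
$\cB=\pd_p\otimes\pd_q-\pd_q\otimes\pd_p-\pd_\tau\otimes\pd_\tau$.
From $[D,\pd_p]=-\pd_\tau$, $[D,\pd_q]=0$ and $[D,\pd_\tau]=\pd_q$ we obtain
\[
[\widehat D,\cB]=-\pd_\tau\otimes\pd_q+\pd_q\otimes\pd_\tau
-(\pd_q\otimes\pd_\tau-\pd_\tau\otimes\pd_q)=0.
\]
Hence $\cB_k$ inherits $D$-invariance from $\Tr$ or from the ghost bracket.
The substitution $(p,q)\mapsto(q,-p)$ preserves $\cB$ and (\ref{Ghost}), and
takes $\tau p$ to the other generator $\tau q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supertransvectants and the binomial formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{T2}. Fix $k$ and put $n=\fl k$, $m=\ce k$, so that
$n+m=2k$. For $i+j=2k$, set
\[
c_{i,j}=(-1)^{\ce{j/2}}\frac{n!}{\fl{i/2}!\,\fl{j/2}!},
\qquad
P_i(\lambda)=\prod_{r=\ce{i/2}}^{m-1}(2\lambda+r).
\]

\subsection{Clearing the denominators}

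The lower indices in the numerator of (\ref{C}) are $n-\fl{i/2}$ and
$m-\ce{i/2}$, respectively. They are also the numbers $\fl{j/2}$ and
$\ce{j/2}$, in some order. Since $\fl{k-\frac12}=m-1$, the numerator and the
denominator equal
\[
\frac{n!\,P_i(\lambda)}{\fl{i/2}!\,\fl{j/2}!\,\ce{j/2}!}
\qquad\text{and}\qquad
\frac{P_0(\mu)}{P_j(\mu)\,\ce{j/2}!}.
\]
As $\gamma_k(\mu)=(-1)^mP_0(\mu)$, the definition of $\widetilde J_k$ reads
\begin{equation}\label{Jt}
\widetilde J_k^{\lambda,\mu}(f,g)=(-1)^m\sum_{i+j=2k}
(-1)^{j(i+\sigma(f))}\,c_{i,j}\,P_i(\lambda)P_j(\mu)\,\Db^if\;\Db^jg.
\end{equation}
This is a polynomial in the weights, which are arbitrary from now on.

\subsection{Reduction to the origin}

An operator $A(f,g)$ is \emph{bidifferential} if its two components are finite
sums of terms $u(x)f_e^{(a)}g_{e'}^{(b)}$, where $e,e'\in\{0,1\}$ and $u$ is
smooth.

\begin{lemma}\label{Point}
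Let $A$ be an even or odd $D$-invariant bidifferential operator.
If $A(f,g)(0)=0$ for all $f,g$, then $A=0$.
\end{lemma}

\begin{proof}
The operator $A$ is invariant under $D^2=\pd_x$. So its coefficients are
constant, and it commutes with translations in $x$. Thus $h_0\equiv0$ for
every $h=A(f,g)$. Since $Dh=\pm A(Df,g)\pm A(f,Dg)$, we also have
$h_1=(Dh)_0\equiv0$.
\end{proof}

The bracket $\cB_k$ lowers the degree of homogeneity by $2k$, so it restricts
to a bidifferential operator
$\cF_\lambda\otimes\cF_\mu\to\cF_{\lambda+\mu+k}$.
This operator is $D$-invariant by Proposition \ref{Inv}. So is (\ref{Jt}),
because it is a combination of the operators $\Tr\circ(\Db^i\otimes\Db^j)$
with constant coefficients, and $[D,\Db]=0$. Both have the parity of $2k$.
By Lemma \ref{Point}, \emph{it suffices to verify (\ref{Main}) at the point}
\[
o:\quad(p,q,\tau)=(1,0,0).
\]

\subsection{The value at the origin}

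For $i=2a+e\le2k$ with $e\in\{0,1\}$, let
$\Delta_i=\pd_p^{\,m-a-e}\pd_q^a\pd_\tau^e$.
On the ray $q=\tau=0$ we have
\[
\pd_q^a\pd_\tau^eF_f=p^{-2\lambda-a-e}f_e^{(a)}(0)
=(-1)^a\,p^{-2\lambda-a-e}\,\Db^if(0).
\]
Differentiating the power of $p$ gives
\begin{equation}\label{Jet}
\Delta_iF_f(o)=(-1)^{m+i}P_i(\lambda)\,\Db^if(0).
\end{equation}

The three summands of $\cB$ commute, and the last has square zero.
By the binomial formula,
\[
\cB^n(F\otimes G)=\sum_{\substack{a+b+e=n\\ e\in\{0,1\}}}
(-1)^a\frac{n!}{a!\,b!}\;
\pd_p^b\pd_q^a\pd_\tau^eF\otimes\pd_p^a\pd_q^b\pd_\tau^eG.
\]
If $k=n$, the tensor in this sum is $\Delta_{2a+e}F\otimes\Delta_{2b+e}G$.
If $k=n+\frac12$, we must apply the ghost bracket to it. Odd functions vanish
at $o$, so
\[
\{U,V\}_{\rm gPb}(o)=(U_\tau V_p-U_pV_\tau)(o).
\]
This kills the tensors with $e=1$, and turns those with $e=0$ into
$\Delta_{2a+1}F\,\Delta_{2b}G-\Delta_{2a}F\,\Delta_{2b+1}G$.
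In both cases each pair $(i,j)$ with $i+j=2k$ occurs exactly once, with
$a=\fl{i/2}$, $b=\fl{j/2}$ and the sign $(-1)^{n+\ce{j/2}}$. In other words,
\[
\cB_k(F,G)(o)=(-1)^n\sum_{i+j=2k}c_{i,j}\,\Delta_iF(o)\,\Delta_jG(o).
\]
Substituting (\ref{Jet}) and using $(-1)^{n+i+j}=(-1)^m$, we find
\[
\cB_k(F_f,F_g)(o)=(-1)^m\sum_{i+j=2k}
c_{i,j}\,P_i(\lambda)P_j(\mu)\,\Db^if(0)\,\Db^jg(0).
\]
This is the value of (\ref{Jt}) at the origin, because $\Db^if(0)=0$ unless
$i+\sigma(f)$ is even. Theorem \ref{T2} is proved. \qed

\subsection{Two consequences}

By (\ref{X}), the fields $X_{\tau p}$ and $X_{\tau q}$ act on $\cF_\lambda$ as
$D$ and $xD+2\lambda\xi$. Theorem \ref{T2} and Proposition \ref{Inv} therefore
show that $\widetilde J_k^{\lambda,\mu}$ is $\osp(1|2)$-invariant for all
weights.

Next, restrict the Moyal--Weyl product $\Tr\circ\exp(t\cB/2)$ to homogeneous
functions. One recovers the invariant star-product of \cite{GO}, in the form
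\[
f*g=\sum_{n=0}^\infty\frac{t^n}{2^n\,n!}\,\widetilde J_n^{\lambda,\mu}(f,g),
\qquad f\in\cF_\lambda,\quad g\in\cF_\mu.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Supertransvectants are sometimes defined by their invariance rather than by a
formula. The following known statement \cite{GO,Mta}, which was not used
above, shows that Theorem \ref{T2} holds for that definition too.
The argument is dual to one in the proof of \cite[Theorem 2]{Mta}.

\begin{proposition}
If $\gamma_k(\mu)\neq0$, then every even or odd $\osp(1|2)$-invariant
bidifferential operator $A:\cF_\lambda\otimes\cF_\mu\to\cF_{\lambda+\mu+k}$
is a multiple of $J_k^{\lambda,\mu}$.
\end{proposition}

\begin{proof}
Put $w_{2a}=x^a$, $w_{2a+1}=\xi x^a$ and $\alpha(f,g)=A(f,g)(0)$.
We may assume that $\alpha(w_{2k},1)=0$. This is automatic if $A$ and $J_k$
have opposite parities; otherwise subtract a multiple of $J_k$, noting that
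$J_k(w_{2k},1)=(-1)^nn!$. We claim that then $A=0$.

Let $S$ be the generator acting on $\cF_\nu$ by $xD+2\nu\xi$.
The element $[D,S]=2x\pd_x+\xi\pd_\xi+2\nu$ multiplies $w_i$ by $i+2\nu$, and
it multiplies values at the origin by $2\nu$. Hence $\alpha(w_i,w_j)=0$ unless
$i+j=2k$. The image of $S$ vanishes at the origin, so
$\alpha(f,Sg)=\pm\alpha(Sf,g)$. Finally,
\[
Sw_{2a}=(2\nu+a)\,w_{2a+1},\qquad Sw_{2a+1}=w_{2a+2}.
\]
Let $i+j=2k$. Since $\gamma_k(\mu)\ne0$, the monomial $w_j\in\cF_\mu$ is a
multiple of $S^j1$. So $\alpha(w_i,w_j)$ is a multiple of $\alpha(S^jw_i,1)$,
and therefore of $\alpha(w_{2k},1)=0$. As $\alpha$ depends only on finite jets
at the origin, $\alpha=0$, and Lemma \ref{Point} applies.
\end{proof}

\end{document}
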